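# A short proof of the uniform Malliavin bounds for the Euler scheme driven by fractional Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** León, Liu and Tindel proved that the Malliavin derivatives of the modified Euler scheme for an SDE driven by a fractional Brownian motion with $H>1/3$ satisfy a pathwise bound whose moments are uniform in the step size. We give a short, self-contained proof of both the bound and its integrability. One estimate in a rescaled norm controls the derivatives of all orders at once. The moments follow from a union bound over dyadic intervals.

## 1. The result

Let $x$ be a $d$-dimensional fractional Brownian motion (fBm) on $[0,T]$, with Hurst parameter $H$ and Cameron–Martin space $\bar{\mathcal H}$. Put $\Delta=T/n$ and $\xi_k=x_{(k+1)\Delta}-x_{k\Delta}$. The modified Euler scheme [3, 4] for $dy=V_0(y)\,dt+V(y)\,dx$ starts from a fixed $y_0\in\mathbb R^m$ and is given by

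$$
y_{k+1}=y_k+V_0(y_k)\Delta+V(y_k)\xi_k+\frac12\sum_{j=1}^d\partial V_jV_j(y_k)\,\Delta^{2H},\qquad 0\le k<n. \tag{1}
$$

We write $C_b^r$ for the $C^r$ functions that are bounded together with their derivatives up to order $r$.

**Theorem 1.** *Let $1/3<H\le1/2$, $L\ge1$, $V\in C_b^{L+2}$ and $V_0\in C_b^L$. Then each $y_k$ is $L$ times Malliavin differentiable. The finite functional $G_n$ of $x$ defined in (12) satisfies the pathwise bound*

$$
\max_{0\le k\le n}\|\bar D^l y_k\|_{\bar{\mathcal H}^{\otimes l}}\le G_n^{\,l}\qquad(1\le l\le L),
$$

*and $\sup_n\mathbb E\,G_n^{\,p}<\infty$ for every $p\ge1$.*

With $\mathcal G_L^n=G_n^L$, this is the main theorem of León, Liu and Tindel [1, Theorem 1.1]. Their proof omits the drift. We keep it, and ask only for the $L$ bounded derivatives that appear when (1) is differentiated.

### Previous work

The only earlier proof I know is spread over two papers.

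- The pathwise bound is proved in [1]. Following Inahama [5], it reaches the Hilbert–Schmidt norms through an independent copy of $x$. It expands the resulting auxiliary processes over trees and estimates their remainders by a sewing argument.
- The moment bound is proved in the companion paper [2]. It extends the greedy-sequence argument of Cass, Litterer and Lyons [6], which rests on Borell's inequality, to a quadratic functional of the fBm. Large steps need a separate estimate.

### What is new

The new contribution is the proof, which uses two devices.

1. **Rescaling.** We divide the $l$-th derivative by $\rho^l$, where $\rho$ is the running size of the derivatives. In the resulting norm the coefficients of the scheme are bounded. Davie's elementary argument for bounded vector fields [7] then gives all the Hilbert–Schmidt norms directly. This removes the trees, the independent copy and the equations for the derivatives.
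2. **A sign flip.** The covariance matrix of the increments is diagonally dominant, so it stays positive semidefinite when off-diagonal signs are flipped. This reduces estimates on disjoint intervals to the independent case, and a union bound gives the moments. This removes the rough path lift of $x$, the greedy sequence and Borell's inequality.

Several ideas are borrowed. Discrete rough path estimates for (1) go back to [4]. Bounding derivatives by counting intervals on which the noise is small is the principle of [6]. Diagonal dominance of fBm increments was used for another purpose in [8], and Lemma 3 is in the spirit of the Gaussian decoupling inequalities of [9].

Beyond the definition of the Malliavin derivative, the proof quotes one result, Gaussian hypercontractivity [10, Chapter 5]. If $P$ is a polynomial of degree at most two in jointly Gaussian variables, then

$$
\|P\|_{L^p}\le(p-1)\|P\|_{L^2},\qquad p\ge2. \tag{2}
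$$

By Minkowski's inequality in $L^{p/2}$, this also holds for $P$ with values in any Euclidean space.

Sections 2–4 prove Theorem 1. Section 5, which is not needed for it, derives the finer estimates of [1] from the same lemmas.

**Conventions.** Fix $\gamma\in(1/3,H)$. All tensors carry the Euclidean (Hilbert–Schmidt) norm $|\cdot|$. Constants may depend on $H,\gamma,T,L,d,m,V,V_0$. They never depend on $n$, on the sample path, or on the dimension $N$ below. The letters $s,t,u,v,w$ denote integers in $[0,n]$, and $y_{uv}=y_v-y_u$.

## 2. A deterministic estimate

Let $z=(z_1,\dots,z_N)$ be an orthonormal basis of the span in $L^2(\Omega)$ of the coordinates of the $\xi_k$. Then $z$ is a standard Gaussian vector, and each $\xi_k$ is linear in $z$. By induction on $k$, $y_k$ is a $C^L$ function of $z$ whose derivatives grow at most polynomially. Hence $y_k$ is $L$ times Malliavin differentiable. Since the vectors $\bar Dz_i$ are orthonormal in $\bar{\mathcal H}$,

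$$
\|\bar D^ly_k\|_{\bar{\mathcal H}^{\otimes l}}=|\nabla^ly_k(z)|.
$$

So we only have to bound ordinary derivatives, with constants independent of $N$.

Define $W(y)$ on $\mathbb R^d\otimes\mathbb R^d$ by $W(y)(a\otimes b)=V'(y)[V(y)a]\,b$. Then $W\in C_b^{L+1}$, and (1) reads

$$
y_{k+1}=y_k+V_0(y_k)\Delta+V(y_k)\xi_k+W(y_k)\sigma_k \tag{3}
$$

with $\sigma_k=\frac12\Delta^{2H}\mathrm{Id}$. In the rest of this section, $\xi_k$ and $\sigma_k$ may be any smooth functions of a parameter $z\in\mathbb R^N$. All derivatives are evaluated at one fixed point $z$. Put

$$
X_{uv}=\sum_{u\le k<v}\xi_k,\qquad
\mathbb X_{uv}=\sum_{u\le j<k<v}\xi_j\otimes\xi_k+\sum_{u\le k<v}\sigma_k. \tag{4}
$$

These sums satisfy Chen's relation

$$
\mathbb X_{uw}=\mathbb X_{uv}+\mathbb X_{vw}+X_{uv}\otimes X_{vw},\qquad u\le v\le w. \tag{5}
$$

### The rescaled norm

For a $C^L$ function $F$ of $z$ and a number $\rho\ge1$, set

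$$
\|F\|_\rho=\max_{0\le l\le L}\rho^{-l}|\nabla^lF(z)|,\qquad \|F\|=\|F\|_1\ge\|F\|_\rho .
$$

We use two rules. For any fixed bilinear product of the values of $F$ and $G$,

$$
\|FG\|_\rho\le C\|F\|_\rho\|G\|_\rho. \tag{6}
$$

For $f\in C_b^L$,

$$
|\nabla^lF|\le\rho^l\ \text{ for }1\le l\le L\quad\Longrightarrow\quad\|f(F)\|_\rho\le C_f. \tag{7}
$$

To prove them, note that up to permutations of indices:

- $\nabla^l(FG)$ is a sum of $2^l$ terms $\nabla^jF\,\nabla^{l-j}G$;
- for $l\ge1$, $\nabla^l(f(F))$ is a sum of at most $l!$ terms $f^{(r)}(F)[\nabla^{l_1}F,\dots,\nabla^{l_r}F]$, with $l_i\ge1$ and $\sum l_i=l$.

Now use $|A\otimes B|=|A||B|$. No $z$-index is ever contracted, so the constants do not depend on $N$.

Define the running size of the derivatives by

$$
\rho_t=\max\Big(1,\ \max_{k\le t}\ \max_{1\le l\le L}|\nabla^ly_k(z)|^{1/l}\Big).
$$

This is a nondecreasing sequence of numbers with $\rho_0=1$. Our aim is to bound $\rho_n$.

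A *control* is a function $\omega\ge0$ with $\omega(u,v)+\omega(v,w)\le\omega(u,w)$ for $u\le v\le w$. It *dominates the noise* on $[s,t]$ if, for $s\le u\le v\le t$,

$$
\|X_{uv}\|\le\omega(u,v)^\gamma,\qquad\|\mathbb X_{uv}\|\le\omega(u,v)^{2\gamma},\qquad(v-u)\Delta\le\omega(u,v).
$$

The last condition is dropped when $V_0=0$.

**Lemma 2.** *There are constants $C$ and $\alpha\in(0,1]$ with the following properties.*

*(a) For every $k$, $\ \rho_{k+1}\le\big(1+C(\Delta+\|\xi_k\|+\|\sigma_k\|)\big)\rho_k$.*

*(b) If $\omega$ dominates the noise on $[s,t]$ and $\omega(s,t)\le\alpha$, then for $s\le u\le v\le t$,*

$$
\|y_{uv}\|_{\rho_t}\le C\omega(u,v)^\gamma,\qquad\|y_{uv}-V(y_u)X_{uv}\|_{\rho_t}\le C\omega(u,v)^{2\gamma}. \tag{8}
$$

*Moreover, $\rho_t\le(1+C\omega(s,t)^\gamma)\rho_s\le2\rho_s$.*

*Proof.* (a) By (3), (6) and (7),

$$
\|y_{k+1}-y_k\|_{\rho_k}\le\theta:=C(\Delta+\|\xi_k\|+\|\sigma_k\|).
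$$

Hence $|\nabla^ly_{k+1}|\le(1+\theta)\rho_k^l\le((1+\theta)\rho_k)^l$ for $1\le l\le L$.

(b) Write $\rho=\rho_t$. By the definition of $\rho_t$, rule (7) applies to every convex combination of $y_0,\dots,y_t$. We may take for $f$ any of $V_0,V,V',V'',W,W'$. Taylor's formula with integral remainder and (6) therefore give

$$
\|W(y_v)-W(y_u)\|_\rho\le C\|y_{uv}\|_\rho,\qquad
\|V(y_v)-V(y_u)-V'(y_u)y_{uv}\|_\rho\le C\|y_{uv}\|_\rho^2 .
$$

Fix $\mu\in(1,3\gamma)$ and put

$$
R_{uv}=y_{uv}-\Delta\sum_{u\le k<v}V_0(y_k)-V(y_u)X_{uv}-W(y_u)\mathbb X_{uv}.
$$

We prove by induction on $v-u$ that

$$
\|R_{uv}\|_\rho\le\omega(u,v)^\mu. \tag{9}
$$

For $v-u\le1$ we have $R_{uv}=0$.

Suppose (9) holds for a pair $(u,v)$. Then (8) holds for that pair, by (6), (7) and $\omega\le1$, with $C$ independent of $\alpha$. For $v\le w\le t$, relation (5) gives

$$
\begin{aligned}
R_{uw}-R_{uv}-R_{vw}={}&\big(V(y_v)-V(y_u)-V'(y_u)y_{uv}\big)X_{vw}\\
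&+V'(y_u)\big[y_{uv}-V(y_u)X_{uv}\big]X_{vw}\\
&+\big(W(y_v)-W(y_u)\big)\mathbb X_{vw}.
\end{aligned}
$$

So (9) for the pair $(u,v)$ implies

$$
\|R_{uw}-R_{uv}-R_{vw}\|_\rho\le C\omega(u,w)^{3\gamma}. \tag{10}
$$

Now let $w-u\ge2$, and assume (9) for all shorter intervals. Take the largest $v\in[u,w-1]$ with $\omega(u,v)\le\frac12\omega(u,w)$. Then also $\omega(v+1,w)\le\frac12\omega(u,w)$: either $v+1=w$, or this follows from maximality and superadditivity. Apply (10) to the triples $(u,v,w)$ and $(v,v+1,w)$. Since $R_{v,v+1}=0$,

$$
\begin{aligned}
\|R_{uw}\|_\rho&\le\|R_{uv}\|_\rho+\|R_{v+1,w}\|_\rho+C\omega(u,w)^{3\gamma}\\
&\le\big(2^{1-\mu}+C\alpha^{3\gamma-\mu}\big)\,\omega(u,w)^\mu .
\end{aligned}
$$

For small $\alpha$ the bracket is at most $1$. This proves (9), and hence (8).

For the last assertion we may assume $\rho_t>\rho_s$. Then $|\nabla^ly_k|=\rho_t^l$ for some $s<k\le t$ and $1\le l\le L$. Writing $y_k=y_s+y_{sk}$ and dividing by $\rho_t^l$, we get

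$$
1\le(\rho_s/\rho_t)^l+\|y_{sk}\|_{\rho_t}\le\rho_s/\rho_t+C\omega(s,t)^\gamma .
$$

Decrease $\alpha$ so that $C\alpha^\gamma\le\frac12$. Then $\rho_t\le(1+2C\omega(s,t)^\gamma)\rho_s\le2\rho_s$. ∎

## 3. A Gaussian estimate

We return to the fBm increments, with $\sigma_k=\frac12\Delta^{2H}\mathrm{Id}$ and $z$ standard Gaussian. The indices $0,\dots,n-1$ are called *steps*.

**Lemma 3.** *Let $\mathcal F$ be a family of disjoint sets of steps. For $I\in\mathcal F$, let $P_I$ be a polynomial of degree at most two in $\xi_I=(\xi_k)_{k\in I}$, with values in a Euclidean space.*

*(a) If the $P_I$ are centred and take values in the same space, then $\mathbb E|\sum_IP_I|^2\le4\sum_I\mathbb E|P_I|^2$.*

*(b) If $\mathbb E|P_I|^2\le1$ for all $I$, then $\mathbb E\exp\big(\frac1{4e}\sum_I|P_I|\big)\le2^{\#\mathcal F}$.*

*Proof.* Let $\Gamma_{jk}=\mathbb E\,\xi_j^1\xi_k^1$. For $r=|j-k|\ge1$, concavity gives

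$$
\Gamma_{jk}=\tfrac12\Delta^{2H}\big((r+1)^{2H}+(r-1)^{2H}-2r^{2H}\big)\le0 .
$$

The row sums are

$$
\sum_j\Gamma_{jk}=\tfrac12\Delta^{2H}\big((k+1)^{2H}-k^{2H}+(n-k)^{2H}-(n-k-1)^{2H}\big)\ge0 .
$$

Thus $\Gamma_{kk}\ge\sum_{j\ne k}|\Gamma_{jk}|$.

Complete $\mathcal F$ to a partition of the steps. Let $\Gamma'$ be $\Gamma$ with the sign of $\Gamma_{jk}$ reversed whenever $j$ and $k$ lie in different parts. It is still symmetric and diagonally dominant, so it is positive semidefinite.

Let $\xi'$ be a centred Gaussian sequence independent of $\xi$, whose $d$ coordinates are independent with covariance $\Gamma'$. Put $\eta=(\xi+\xi')/\sqrt2$. The matrix $(\Gamma+\Gamma')/2$ is block diagonal, so the $\eta_I$ are independent. For each $I$, the vectors $\xi_I$, $\xi'_I$ and $\eta_I$ have the same law.

Write $P_I=a+\ell(\xi_I)+\big(Q(\xi_I)-\mathbb EQ(\xi_I)\big)$, with $a$ constant, $\ell$ linear and $Q$ homogeneous quadratic. Set

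$$
\tilde P_I=a+\sqrt2\,\ell(\eta_I)+2\big(Q(\eta_I)-\mathbb EQ(\eta_I)\big).
$$

The $\tilde P_I$ are independent. Since $\mathbb E[Q(\xi_I+\xi'_I)\mid\xi]=Q(\xi_I)+\mathbb EQ(\xi_I)$, we have

$$
\mathbb E[\tilde P_I\mid\xi]=P_I .
$$

The three summands are orthogonal in $L^2$, so $\mathbb E|\tilde P_I|^2\le4\,\mathbb E|P_I|^2$. Jensen's inequality and independence now give (a).

In case (b), inequality (2) gives $\mathbb E|\tilde P_I|^r\le(2r)^r\le(2e)^rr!$ for integers $r\ge1$. Hence $\mathbb E\exp(|\tilde P_I|/(4e))\le2$. Jensen's inequality and independence give (b). ∎

Write $[u,v)=\{u,\dots,v-1\}$. For $I=[u,v)$ put $|I|=(v-u)\Delta$, $X_I=X_{uv}$ and $\mathbb X_I=\mathbb X_{uv}$.

A *block* is a dyadic interval $[i2^j,(i+1)2^j)$ contained in $[0,n)$, with integers $i,j\ge0$. Two blocks are nested or disjoint. There are at most $T/h$ blocks of each length $h=2^j\Delta\le T$, so

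$$
\sum_{I\text{ block}}|I|^2\le2T^2 .
$$

We measure the noise on a block by

$$
Z_I=\Big|\Big(|I|^{-H}(X_I,\nabla X_I),\ |I|^{-2H}(\mathbb X_I,\nabla\mathbb X_I,\nabla^2\mathbb X_I)\Big)\Big| .
$$

All higher derivatives vanish, so $\|X_I\|\le|I|^HZ_I$ and $\|\mathbb X_I\|\le|I|^{2H}Z_I$.

**Lemma 4.** *There is $c>0$ such that every family $\mathcal F$ of disjoint blocks satisfies*

$$
\mathbb E\exp\Big(c\sum_{I\in\mathcal F}Z_I\Big)\le2^{\#\mathcal F}. \tag{11}
$$

*Proof.* The gradients $\nabla\xi_k$ are deterministic, so $Z_I$ is the norm of a polynomial of degree at most two in $\xi_I$. By Lemma 3(b), it suffices to show that $\mathbb EZ_I^2\le C$.

We have $\mathbb E|X_I|^2=|\nabla X_I|^2=d|I|^{2H}$. Expanding $\mathbb E(X_I^1)^2=|I|^{2H}$ shows that $\mathbb E\mathbb X_I=\frac12|I|^{2H}\mathrm{Id}$.

For a block $J$ with at least two steps, let $J^-$ and $J^+$ be its left and right halves. Then

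$$
\sum_{j<k\text{ in }I}\xi_j\otimes\xi_k=\sum_{J\subseteq I}X_{J^-}\otimes X_{J^+}.
$$

By Cauchy–Schwarz, $\mathbb E|X_{J^-}\otimes X_{J^+}|^2\le C|J|^{4H}$. Centre these terms and apply Lemma 3(a) to the $2^r$ blocks $J\subseteq I$ of length $2^{-r}|I|$. Summing over $r$ and using $H>1/4$ gives

$$
\|\mathbb X_I-\mathbb E\mathbb X_I\|_{L^2}\le C\sum_{r\ge0}2^{r/2}\big(2^{-r}|I|\big)^{2H}\le C|I|^{2H}.
$$

Finally, each entry of $\mathbb X_I$ is a constant plus a form $Q=z^{\mathsf T}Az$ with $A$ symmetric. For such a form,

$$
\mathbb E|\nabla Q|^2=|\nabla^2Q|^2=4|A|^2=2\operatorname{Var}Q .
$$

So the two derivatives of $\mathbb X_I$ also have $L^2$ norm at most $C|I|^{2H}$. ∎

## 4. Proof of Theorem 1

Put $\varepsilon=H-\gamma$. Call a block *bad* if $Z_I>|I|^{-\varepsilon}$. Let $\mathcal B$ be the family of bad blocks that are minimal under inclusion. Its members are disjoint, and every bad block contains one of them. For a constant $K\ge1$, fixed in Step 2, define

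$$
G_n=K\prod_{I\in\mathcal B}K(1+Z_I). \tag{12}
$$

**Step 1: chaining.** Suppose $\Lambda\ge1$ and $Z_I\le\Lambda|I|^{-\varepsilon}$ for every block $I\subseteq[s,t)$. For these blocks,

$$
\|X_I\|\le\Lambda|I|^\gamma,\qquad\|\mathbb X_I\|\le\Lambda T^\varepsilon|I|^{2\gamma}.
$$

Any interval $J\subseteq[s,t)$ is the disjoint union of its maximal blocks $I_1,\dots,I_r$, listed from left to right. At most two of them have any given length, so $\sum_i|I_i|^\gamma\le C|J|^\gamma$. By (5) and (6),

$$
\|X_J\|\le C\Lambda|J|^\gamma,\qquad
\|\mathbb X_J\|\le\sum_i\|\mathbb X_{I_i}\|+C\Big(\sum_i\|X_{I_i}\|\Big)^2\le C\Lambda^2|J|^{2\gamma}.
$$

Hence, for a constant $C_1\ge1$, the control $\omega(u,v)=C_1\Lambda^{1/\gamma}(v-u)\Delta$ dominates the noise on $[s,t]$.

**Step 2: the pathwise bound.** Let $\delta=\alpha/C_1$. Mark the first step of each block in $\mathcal B$. Also mark each step $k$ for which the real interval $[k\Delta,(k+1)\Delta)$ contains a multiple of $\delta$. The number of marked steps is

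$$
M\le\#\mathcal B+1+T/\delta .
$$

The unmarked steps form at most $M+1$ intervals $[s,t)$. Each has length at most $\delta$ and contains no bad block. Step 1 with $\Lambda=1$ and Lemma 2(b) give $\rho_t\le2\rho_s$ for each of them.

For a marked step $k$, Lemma 2(a) gives

$$
\rho_{k+1}\le C\big(1+\Delta^HZ_{\{k\}}\big)\rho_k .
$$

If the block $\{k\}$ is bad, it belongs to $\mathcal B$. Otherwise $\Delta^HZ_{\{k\}}\le\Delta^\gamma\le T^\gamma$.

Multiplying these bounds from $\rho_0=1$, we obtain

$$
\rho_n\le2^{M+1}C^M\prod_{I\in\mathcal B}(1+Z_I)\le G_n
$$

for a large enough constant $K$. Therefore $\|\bar D^ly_k\|_{\bar{\mathcal H}^{\otimes l}}\le\rho_n^l\le G_n^l$.

**Step 3: moments.** Fix any $p\ge1$ and $K\ge1$. A bad block satisfies $1\le|I|^2Z_I^{2/\varepsilon}$, and so

$$
\big(K(1+Z_I)\big)^p\le|I|^2K^p(1+Z_I)^{p+2/\varepsilon}\le A|I|^2e^{cZ_I},
$$

where $A$ depends only on $K,p,\varepsilon,c$. The random family $\mathcal B$ is one of the families $\mathcal F$ of disjoint blocks, the empty family included. Summing over all of them and using (11),

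$$
\begin{aligned}
K^{-p}\,\mathbb EG_n^p&\le\sum_{\mathcal F}\mathbb E\prod_{I\in\mathcal F}A|I|^2e^{cZ_I}
\le\sum_{\mathcal F}\prod_{I\in\mathcal F}2A|I|^2\\
&\le\prod_{I\text{ block}}\big(1+2A|I|^2\big)\le e^{4AT^2}.
\end{aligned}
$$

This bound does not depend on $n$. Theorem 1 is proved. ∎

## 5. The finer estimates of [1]

Theorems 4.10 and 4.13 of [1] also concern increments and pointwise derivatives, and they use a different explicit functional. We treat these in turn.

### 5.1 Increments

In the setting of Section 2, let $\omega$ dominate the noise on $[s,t]$, with no smallness assumption. Then

$$
|\nabla^Ly_{uv}|\le C\omega(u,v)^\gamma\rho_n^L,\qquad s\le u\le v\le t. \tag{13}
$$

If $\omega(u,v)\le\alpha$, this follows from (8) on $[u,v]$. Otherwise it follows from $|\nabla^Ly_{uv}|\le2\rho_n^L$. By superadditivity, the $1/\gamma$-variation of $\nabla^Ly$ on $[u,v]$ obeys the same bound.

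For the fBm, Step 1 applies on $[0,n]$ with $\Lambda=1+\max_I|I|^\varepsilon Z_I$. Hence

$$
\|\bar D^Ly_v-\bar D^Ly_u\|_{\bar{\mathcal H}^{\otimes L}}\le C\Lambda G_n^L\big((v-u)\Delta\big)^\gamma .
$$

All moments of $\Lambda$ are bounded in $n$. Indeed, for $p\ge2/\varepsilon$, (11) gives $\mathbb E(\Lambda-1)^p\le C_p\sum_I|I|^{p\varepsilon}\le C_p'$.

### 5.2 Pointwise derivatives

The derivative $D_{r_1}\cdots D_{r_L}y_k$ is a partial derivative of $y_k$ with respect to the increments over the steps containing the times $r_1,\dots,r_L$. Take those increments as the parameter in Section 2 and freeze the others. Keep $Z_I$ and $\mathcal B$ as before, and mark these at most $L$ steps as well in Step 2.

On an unmarked interval the noise does not depend on the parameter, so the same control dominates it. On a marked step, $\|\xi_k\|\le|\xi_k|+\sqrt d$. Step 2 therefore gives, with a larger $K$,

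$$
\sup_{r_1,\dots,r_L}\ \max_k|D_{r_1}\cdots D_{r_L}y_k|\le G_n^L .
$$

The increment bound (13) holds for these derivatives on every interval containing none of the chosen steps.

### 5.3 The functional used in [1]

Take $V_0=0$, as in [1]. Let $b$ be an independent copy of $x$, and put $\hat x=(x,b)$. Let $\hat X,\hat{\mathbb X}$ be the sums (4) for this $2d$-dimensional fBm.

Let $\hat x^2$ be the iterated integral of $\hat x$. It is the $L^2$ limit of the iterated integrals of piecewise linear interpolations [11, Chapter 15]. By scaling, $\mathbb E|\hat x^2_I|^2=C|I|^{4H}$. Put $q=\hat x^2-\hat{\mathbb X}$ and $\nu=1/\gamma$, and define

$$
\omega(u,v)=\|\hat X\|^\nu_{\nu\text{-var};[u,v]}+\|\hat x^2\|^{\nu/2}_{\nu/2\text{-var};[u,v]}+\|q\|^{\nu/2}_{\nu/2\text{-var};[u,v]},
$$

with variations taken over grid points. The control displayed in [1] lists only the $xx$ and $bb$ entries of $q$. The proof there also uses the mixed entries, so we include them.

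Fix $\beta>0$ and set $s_0=0$. While $s_j<n$, define $s_{j+1}$ and $m_j$ as follows.

- If $\omega(s_j,s_j+1)\le\beta$, let $s_{j+1}$ be the largest $v$ with $\omega(s_j,v)\le\beta$. Put $m_j=1+K\omega(s_j,s_{j+1})^\gamma$.
- Otherwise let $s_{j+1}=s_j+1$. Put $m_j=1+K|\hat X_{s_js_{j+1}}|+K\Delta^{2H}$.

Let $S$ be the number of pieces, and let $\mathcal M=\prod_jm_j$, the product written $\mathcal M_0\mathcal M_1\mathcal M_2$ in [1]. The functional used there is

$$
\mathcal G^*=K\omega(0,n)^\gamma S\mathcal M^L.
$$

Now run (3) with a scalar parameter $z$ and

$$
\xi_k(z)=\xi_k+z\big(b_{(k+1)\Delta}-b_{k\Delta}\big),\qquad\sigma_k(z)=\tfrac12(1+z^2)\Delta^{2H}\mathrm{Id}.
$$

The Taylor coefficient $\Xi_k^L=\frac1{L!}\partial_z^Ly_k|_{z=0}$ is the auxiliary process that [1] constructs with trees.

**Proposition 5.** *For $\beta$ small and $K$ large, both independent of $n$,*

$$
\|\Xi^L\|_{\nu\text{-var};[s,t]}\le K\omega(s,t)^\gamma\mathcal M^L,\qquad
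\|\bar D^Ly_k\|^2_{\bar{\mathcal H}^{\otimes L}}\le L!\;\mathbb E\big[(\mathcal G^*)^2\mid x\big],
$$

*and $\sup_n\mathbb E(\mathcal G^*)^p<\infty$ for every $p\ge1$.*

*Proof.* At $z=0$, the sums (4) for the perturbed noise satisfy $\|X_{uv}\|\le|\hat X_{uv}|$ and $\|\mathbb X_{uv}\|\le2|\hat{\mathbb X}_{uv}|$. So a constant multiple of $\omega$ dominates the noise. Lemma 2, applied on each piece, gives $\rho_n\le\mathcal M$. The first bound then follows from (13).

Given $x$, the variable $\Xi_k^L$ is a polynomial of degree at most $L$ in the increments of $b$. Its degree-$L$ part is $1/L!$ times the $L$-th derivative of the original scheme in the direction $b$. Its projection on the $L$-th Wiener chaos of $b$ therefore has squared norm $\|\bar D^Ly_k\|^2_{\bar{\mathcal H}^{\otimes L}}/L!$. Since $|\Xi_k^L|\le\mathcal G^*$, the second bound follows. This step is Inahama's argument [5].

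For the moments, redefine

$$
Z_I=\big|\big(|I|^{-H}\hat X_I,\ |I|^{-2H}\hat{\mathbb X}_I,\ |I|^{-2H}\hat x^2_I\big)\big|,
$$

and define $\mathcal B$ and $\Lambda$ accordingly. The piecewise linear approximations of $\hat x^2_I$ on finer uniform grids are quadratic polynomials in the increments inside $I$. Lemma 3(b) on those grids and Fatou's lemma give (11) for the new $Z_I$.

Since $\hat x^2$ also satisfies (5), the chaining in Step 1 applies. It gives $\omega(0,n)^\gamma\le C\Lambda$. It also gives $\omega(u,v)\le C(v-u)\Delta$ whenever $[u,v)$ contains no bad block.

By construction $\omega(s_j,s_{j+2})>\beta$. So each of the disjoint intervals $[s_{2i},s_{2i+2})$ contains a member of $\mathcal B$ or has length at least $\beta/C$. Hence $S\le2\#\mathcal B+C$.

Each $m_j$ is at most $C$, unless its piece is a single bad step $I$, in which case $m_j\le C(1+Z_I)$. Thus $\mathcal G^*\le C\Lambda G_n^L$, with a larger constant in (12). Step 3 and the moment bound for $\Lambda$ finish the proof. ∎
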